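\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\newcommand{\hvol}{\widehat{\mathrm{vol}}}
\newcommand{\hh}{\widehat h{}^0}
\newcommand{\Lb}{\overline{\mathscr L}{}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\dd}{\mathrm d}
\newcommand{\bu}{{\scriptscriptstyle\bullet}}

\title[Arithmetic Hilbert--Samuel function and canonical class]{Explicit upper bounds for the arithmetic Hilbert--Samuel function in terms of the canonical class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
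We bound the number of effective sections of a big hermitian line bundle by its arithmetic volume, a correction given by the canonical class of the generic fibre, and an explicit remainder. The coefficient of the correction is optimal. If the generic fibre is of general type, of any dimension $d$, it follows that $\hh(\Lb)\leqslant\hvol(\Lb)/(d+1)!+h^0(\mathscr L_\Q)\ln 3$ for every sufficiently positive $\Lb$. This error term depends neither on the metric nor on the model.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\mathscr X$ be a projective arithmetic variety, that is, an integral scheme which is projective and flat over $\mathbb Z$, and let $d\geqslant1$ be its relative dimension. Let $\Lb$ be a line bundle on $\mathscr X$ with a continuous metric invariant under complex conjugation. A global section is \emph{effective} if its sup norm is at most $1$, and $\hh(\Lb)$ denotes the logarithm of the number of effective sections. The arithmetic Hilbert--Samuel function $n\mapsto\hh(\Lb^{\otimes n})$ satisfies
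\[
\hh(\Lb^{\otimes n})=\frac{\hvol(\Lb)}{(d+1)!}\,n^{d+1}+o(n^{d+1}),
\]
where $\hvol(\Lb)$ is the arithmetic volume \cite{Mor,ChenF}. One says that $\Lb$ is \emph{big} if $\hvol(\Lb)>0$. We are interested in upper bounds which hold for $\Lb$ itself. Dimensions and intersection numbers on the generic fibre are always taken over $\Q$, and we put $r(\mathscr L)=\dim_\Q H^0(\mathscr X_\Q,\mathscr L_\Q)$.

For varieties over a field, bounds of this kind go back to Koll\'ar and Matsusaka \cite{KM}, Nesterenko \cite{Nes} and Chardin \cite{Cha}. For arithmetic surfaces of positive genus, Yuan and Zhang \cite{YZ1} showed under a mild assumption that $\hh(\Lb)-\frac12\hvol(\Lb)$ is bounded above in terms of $\deg\mathscr L_\Q$ alone. In arbitrary dimension, Chen \cite[Theorem 1.1]{Chen} and, independently, Yuan and Zhang \cite[Theorem 1.3]{YZ2} obtained inequalities of the form
\begin{equation}\label{eq:old}
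\hh(\Lb)\leqslant\frac{\hvol(\Lb)}{(d+1)!}+e_1(\Lb)+e_2(\mathscr L_\Q).
\end{equation}
The term $e_2$ has order $r\ln r$, where $r=r(\mathscr L)$. It comes from counting lattice points, and the estimates of Henk \cite{Henk} or Tointon \cite{Toi} reduce it at once to $O(r)$. The term $e_1$ is harder to improve. In \cite{Chen} it is the asymptotic maximal slope of $\Lb$ times a quantity built from a tower of fibrations over curves. In \cite{YZ2} it is a multiple of $\hvol(\Lb)$. In both cases it is positive, it has order $n^d$ for $\Lb^{\otimes n}$, and it is unbounded when the metric or the model varies over a fixed generic fibre.

Both articles ask for more. Chen suggests in his introduction that the error term might be expressed through the volume and the positive intersection product with the dualizing sheaf. At the end of \cite[\S7]{Chen} he asks, for the sum of the positive minima on an arithmetic surface, for an error term of linear growth which depends only on the generic fibre. Yuan and Zhang \cite[\S1.2]{YZ2} expect a hypothesis of general type to give a cleaner error term, and point out the difficulty of proving this in high dimension. They treat nef line bundles on certain arithmetic threefolds of non-negative Kodaira dimension, with $e_1$ of order $n^{d-1}$ \cite[Theorem 1.6]{YZ2}.

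The purpose of this article is to show that $e_1$ is governed by the canonical class. Let $X$ be any smooth projective integral $\Q$-scheme with the same function field as $\mathscr X$. Choose a divisor $B$ on $X$ which is twice a very ample divisor, and put
\begin{equation}\label{eq:theta}
\Theta=K_X+4dB,\qquad \delta(\tau)=3\big((1+\tau)^d-1\big)\quad(\tau\geqslant0).
\end{equation}
The divisor $\Theta$ is ample. For $t\in\mathbb R$, let $E^t_\bu$ be the graded linear series whose component of degree $m$ is spanned by the integral sections of $\mathscr L^{\otimes m}$ of norm at most $\mathrm e^{-mt}$. Let $\lambda$ be the asymptotic maximal slope of $\Lb$, which is the value of $t$ beyond which this series vanishes. For an $\mathbb R$-divisor $D$ on $X$ we set
\[
\beta_{\Lb}(D)=d\int_0^{\lambda}\langle(E^t_\bu)^{d-1}\rangle\cdot D\;\dd t,
\]
where the brackets denote the positive intersection product. Finally, let $\tau(\Lb)$ be the infimum of the numbers $\epsilon>0$ such that $\epsilon$ times the mobile part of $E^0_\bu$ dominates $\Theta$. Precise definitions are given in \S\ref{sec:series}. The number $\tau(\Lb)$ is small when $\Lb$ is very positive.

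\begin{theo}\label{thm:main}
Let $X$ and $\Theta$ be as above. For every projective arithmetic variety $\mathscr X$ with function field $\Q(X)$ and every big hermitian line bundle $\Lb$ on $\mathscr X$, the following statements hold, with $\tau=\tau(\Lb)$.
\begin{enumerate}[\rm(a)]
\item One has
\[
\hh(\Lb)\leqslant\frac{\hvol(\Lb)}{(d+1)!}-\frac{\beta_{\Lb}(K_X)}{2\,d!}+\delta(\tau)\frac{\beta_{\Lb}(\Theta)}{2\,d!}+r(\mathscr L)\ln3.
\]
\item One has $0\leqslant\beta_{\Lb}(\Theta)\leqslant\tau\,\hvol(\Lb)$. If $\Lb^\vee\otimes\Lb'$ has a non-zero effective section, then $\tau(\Lb')\leqslant\tau(\Lb)$.
\item For $n\geqslant1$ one has $\beta_{\Lb^{\otimes n}}=n^d\beta_{\Lb}$ and $\tau(\Lb^{\otimes n})=\tau/n$. In particular, the third term on the right of {\rm(a)} is $O(n^{d-1})$ for $\Lb^{\otimes n}$.
\end{enumerate}
\end{theo}

For every $X$, the term $-\beta_{\Lb}(K_X)/(2\,d!)$ is the best possible in a bound of this form, even if $r(\mathscr L)\ln3$ is replaced by an arbitrary function of the generic fibre. The order of $\delta(\tau)$ is also optimal in general (see \S\ref{sec:opt}). Since $\beta_{\Lb}$ is non-negative on pseudo-effective divisors, positivity of $K_X$ reduces the term $e_1$ or removes it.

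\begin{coro}\label{cor:main}
Keep the notation of Theorem \ref{thm:main}.
\begin{enumerate}[\rm(a)]
\item If $K_X$ is pseudo-effective, then
\[
\hh(\Lb)\leqslant\Big(1+\frac{d+1}2\,\tau\,\delta(\tau)\Big)\frac{\hvol(\Lb)}{(d+1)!}+r(\mathscr L)\ln3.
\]
\item Suppose that $X$ is of general type, and choose $\eta>0$ such that $K_X-\eta\Theta$ is pseudo-effective. If $\tau(\Lb)\leqslant\eta/(4d)$, then
\[
\hh(\Lb)\leqslant\frac{\hvol(\Lb)}{(d+1)!}+r(\mathscr L)\ln3.
\]
\item Let $X$ and $\eta$ be as in {\rm(b)}. Let $\Lb$ be a nef hermitian line bundle, not necessarily big, whose generic fibre $L$ is big and satisfies $L^d\geqslant(2d/\eta)^2\,L^{d-1}\cdot K_X$. Then
\[
\hh(\Lb)\leqslant\frac{\widehat c_1(\Lb)^{d+1}}{(d+1)!}+r(\mathscr L)\ln3.
\]
\end{enumerate}
\end{coro}

Part (a) gains a factor $n$ over $e_1$ for every non-uniruled generic fibre. Parts (b) and (c) extend the inequality of \cite{YZ1} to varieties of general type of any dimension, for sufficiently positive line bundles. The hypothesis of (b) holds for all large powers of a big line bundle, and then for every line bundle which dominates such a power. In (c), both the hypothesis and the error term involve only the generic fibre.

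The passage from geometry to arithmetic follows the method of $\mathbb R$-filtrations of \cite{ChenF,BC,Chen}: one bounds $\dim E^t_1$ for each $t$ and integrates. The series $E^t_\bu$ are incomplete, and nothing is known about their base loci. We therefore need a geometric inequality whose constants are the same for all graded linear series on $X$.

\begin{theo}\label{thm:geom}
Let $X$ be a smooth projective integral scheme of dimension $d\geqslant1$ over a perfect field $k$ of characteristic $\neq2$, and define $\Theta$ and $\delta$ by \eqref{eq:theta}. For every birational graded linear series $V_\bu$ on $X$, with $\tau=\tau(V_\bu)$, one has
\[
\dim_kV_1\leqslant\frac{\vol(V_\bu)}{d!}-\frac{\langle V_\bu^{d-1}\rangle\cdot(K_X-\delta(\tau)\Theta)}{2\,(d-1)!}.
\]
\end{theo}

The proof takes place in characteristic $p$. Let $q$ be a power of $p$ and let $x_1,\dots,x_d$ be general quotients of sections of $B$. The functions $\sum_ag_a^qx^a$, with $g_a\in V_1$ and $0\leqslant a_i<q$, form a space of dimension $q^d\dim V_1$. We ask them to vanish to order $q$ along the Jacobian divisor of $x$. As $x$ is ramified there, this imposes only half of the expected number of conditions, and the saving produces the term $K_X/2$. Frobenius is used in a similar way to study the second coefficient of the Hilbert--Kunz function by Huneke, McDermott and Monsky \cite{HMM} and by Kurano \cite{Kur}. For complete series, the number $\langle L^{d-1}\rangle\cdot K_X$ was studied by Li \cite{Li}.

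We also obtain the corresponding refinement of \cite[Theorem 1.3]{Chen}. Let $\lambda_i(\Lb)$ be the logarithmic minima of $H^0(\mathscr X,\mathscr L)$ for the sup norm, so that $\lambda_i(\Lb)=\sup\{t:\dim E_1^t\geqslant i\}$.

\begin{theo}\label{thm:minima}
With the notation of Theorem \ref{thm:main}, one has
\[
\sum_i\max(\lambda_i(\Lb),0)\leqslant\frac{\hvol(\Lb)}{(d+1)!}-\frac{\beta_{\Lb}(K_X-\delta(\tau)\Theta)}{2\,d!}.
\]
\end{theo}

Under the hypothesis of Corollary \ref{cor:main}(b), the sum of the positive minima is thus at most $\hvol(\Lb)/(d+1)!$, with no error term.

Two questions remain open. The number $\beta_{\Lb}(K_X)$ uses no metric on $K_X$, and we do not prove a version with the arithmetic positive intersection product against a metrized dualizing sheaf. We also do not know the best additive term in Corollary \ref{cor:main}; it cannot grow more slowly than $\ln r(\mathscr L)$.

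The article is organized as follows. In \S\ref{sec:mobile} we give a rough bound for the dimension of a linear system. In \S\ref{sec:series} we introduce the invariants of graded and filtered linear series. The computations in characteristic $p$ are in \S\ref{sec:frob}. The geometric inequalities are proved in \S\ref{sec:geom} and the arithmetic ones in \S\ref{sec:arith}. The last section discusses optimality.

\section{Mobile part of a linear system}\label{sec:mobile}

Let $k$ be a perfect field and $X$ an integral projective $k$-scheme of dimension $d$. A \emph{model} is a birational morphism $\pi:Y\to X$ with $Y$ normal and projective. A \emph{divisor over $X$} is a $\Q$-Cartier $\Q$-divisor on a model, identified with its pull-backs to higher models. We write $D\leqslant D'$ if $D'-D$ is effective, and $D\preceq D'$ if $D'-D$ is $\Q$-linearly equivalent to an effective divisor. We constantly use the following fact, which is proved by changing one factor at a time:
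\begin{equation}\label{eq:mono}
D_1\cdots D_d\leqslant D_1'\cdots D_d'\quad\text{if all $D_i$, $D_i'$ are nef and }D_i\preceq D_i'.
\end{equation}

A \emph{linear system} is a non-zero finite-dimensional $k$-subspace $V$ of $k(X)$. On a suitable model $Y$, the fractional ideal generated by $V$ is invertible. We write it as $\mathcal O_Y(M_V)$ and call $M_V$ the \emph{mobile part} of $V$. It is a globally generated Cartier divisor. For a divisor $D$ over $X$, one has $M_V\leqslant D$ if and only if $\dv(g)+D\geqslant0$ for all non-zero $g\in V$. If $VW$ denotes the span of the products, then $M_{VW}=M_V+M_W$.

\begin{rema}\label{rem:base}
Let $X_i$ be the irreducible components of $X_{\bar k}$. As $k$ is perfect, $k(X)\otimes_k\bar k=\prod_i\bar k(X_i)$, and the base change of a model of $X$ is a disjoint union of models of the $X_i$. The space $V\otimes_k\bar k$ embeds in the product of its projections $V_i\subset\bar k(X_i)$, and $M_{V_i}$ is the pull-back of $M_V$. Intersection numbers over $k$ are sums of intersection numbers on the $X_i$. Hence, to bound $\dim_kV$ by a linear combination of intersection numbers, we may assume that $k$ is algebraically closed.
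\end{rema}

The next lemma is a form of the classical induction by hyperplane sections (compare \cite{KM,Nes,Cha}).

\begin{lemm}\label{lem:rough}
If $B$ is a very ample divisor on $X$ and $V$ is a linear system, then
\[
\dim_kV\leqslant\frac1{d!}\prod_{i=1}^d(M_V+iB).
\]
\end{lemm}

\begin{proof}
We assume that $k$ is algebraically closed, and argue by induction on $d$ and then on $\dim V$. If $d=0$, both sides equal $1$. Let $d\geqslant1$ and let $\pi:Y\to X$ be a model carrying $M=M_V$. For a general $H\in|B|$, Bertini's theorem shows that $\pi^*H$ is the sum of the strict transforms $\widetilde Z$ of the components $Z$ of $H$, each with multiplicity one, and that no $\widetilde Z$ lies in the support of $M$. The restriction of $V$ to $Z$ is then a linear system $V_Z$, whose mobile part is the restriction of $M$. By induction on $d$,
\[
\sum_Z\dim V_Z\leqslant\frac{1}{(d-1)!}\,B\cdot\prod_{i=1}^{d-1}(M+iB).
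\]
Let $V'\subsetneq V$ be the kernel of $V\to\bigoplus_ZV_Z$. If $V'\neq0$, then $M_{V'}\leqslant M-H$, so $M_{V'}+iB\preceq M+(i-1)B$. By induction on $\dim V$ and \eqref{eq:mono},
\[
\dim V'\leqslant\frac1{d!}\,M\cdot\prod_{i=1}^{d-1}(M+iB).
\]
This also holds if $V'=0$. The sum of the two inequalities is the assertion.
\end{proof}

\section{Positive intersection numbers of graded linear series}\label{sec:series}

From now on $X$ is smooth over $k$, its dimension $d$ is at least $1$, and $B=2B_0$ with $B_0$ very ample. We put
\[
N=K_X+dB,\qquad R=K_X+2dB,\qquad\Theta=K_X+4dB.
\]
For sections $u_i,v_i$ of $B_0$, the expression $\bigwedge_{i=1}^d(v_i\,\dd u_i-u_i\,\dd v_i)$ is a section of $N$. Over $\bar k$ it can be made non-zero at any given point. Thus $N$ is globally generated, $R$ and $\Theta$ are ample, and
\begin{equation}\label{eq:NR}
0\preceq N\preceq R\preceq\Theta,\qquad 2N-R=K_X.
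\end{equation}

A \emph{graded linear series} is a sequence of subspaces $V_m\subset H^0(Y,mL)\subset k(X)$, $m\geqslant1$, with $V_mV_{m'}\subset V_{m+m'}$, where $L$ is a Cartier divisor on some model $Y$. It is \emph{birational} if, for all large $m$, the quotients of non-zero elements of $V_m$ generate the field $k(X)$ over $k$.

Let $V_\bu$ be birational. When $V_m\ne0$, put $M_m=M_{V_m}/m$. These divisors are semiample, they are big for large $m$, and $M_m\leqslant M_{mm'}\leqslant L$. For nef divisors $D_1,\dots,D_{d-j}$ on $X$ we set
\[
\langle V_\bu^j\rangle\cdot D_1\cdots D_{d-j}=\sup_m\,M_m^j\cdot D_1\cdots D_{d-j}.
\]
By \eqref{eq:mono}, the supremum is finite and is the limit as $m$ becomes more and more divisible. It is therefore additive in each $D_i$ and extends multilinearly to all $\mathbb R$-divisors on $X$. For complete series this is the positive intersection product of \cite{BFJ}. Note that $\langle V_\bu^{d-1}\rangle\cdot D\geqslant0$ if $D$ is pseudo-effective.

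We recall Fujita's approximation theorem for such series (compare \cite[\S3]{LM}).

\begin{prop}\label{prop:fujita}
If $V_\bu$ is birational, then the limit $\vol(V_\bu)=\lim_n d!\,n^{-d}\dim V_n$ exists and equals $\langle V_\bu^d\rangle$.
\end{prop}

\begin{proof}
Lemma \ref{lem:rough} gives $d!\dim V_n\leqslant\langle V_\bu^d\rangle n^d+O(n^{d-1})$. Conversely, fix a large $m$. The algebra $\bigoplus_jV_m^j$ is the homogeneous coordinate ring of a variety birational to $X$, of degree $m^dM_m^d$. Write $n=jm+e$ with $m\leqslant e<2m$. Since $V_e\neq0$, we get $d!\dim V_n\geqslant d!\dim V_m^j=M_m^dn^d+O(n^{d-1})$.
\end{proof}

\begin{defi}
For a birational series $V_\bu$, we denote by $\tau(V_\bu)$ the infimum of the rational numbers $\epsilon>0$ such that $\Theta\preceq\epsilon M_m$ for some $m$.
\end{defi}

If $\epsilon>\tau(V_\bu)$ is rational, then $\Theta\preceq\epsilon M_m$ for all sufficiently divisible $m$. By Siu's criterion \cite[Theorem 2.2.15]{Laz}, a difference $D-D'$ of nef divisors is big when $D^d>d\,D^{d-1}\cdot D'$. Hence
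\begin{equation}\label{eq:siu}
\tau(V_\bu)\leqslant d\,\frac{\langle V_\bu^{d-1}\rangle\cdot\Theta}{\vol(V_\bu)}.
\end{equation}

\begin{defi}\label{def:filtered}
A \emph{filtered series} is a birational graded linear series $E_\bu$ with a decreasing filtration $(\mathcal F^tE_m)_{t\in\mathbb R}$ of each $E_m$, such that
\begin{enumerate}[(a)]
\item $\mathcal F^tE_m=E_m$ for $t$ sufficiently negative, depending on $m$;
\item $\mathcal F^tE_m\cdot\mathcal F^{t'}E_{m'}\subset\mathcal F^{t+t'}E_{m+m'}$;
\item the number $\lambda=\sup\{t:\mathcal F^{mt}E_m\neq0\text{ for some }m\geqslant1\}$ is finite and positive.
\end{enumerate}
\end{defi}

Given a filtered series, put $E^t_m=\mathcal F^{mt}E_m$. For $t<\lambda$ the graded linear series $E_\bu^t$ is birational (compare \cite[Lemma 1.6]{BC}). Indeed, take $t'>t$, a non-zero $s\in E^{t'}_{m_0}$ and a large integer $e_0$. Write $m=jm_0+e$ with $e_0\leqslant e<e_0+m_0$. Then $s^jE_e\subset E_m^t$ for $m$ large.

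Write $M^t_m=M_{E^t_m}/m$. For a rational number $\epsilon=a/b$ in $(0,1)$ we have $(E^t_m)^{b-a}(E^0_m)^a\subset E^{(1-\epsilon)t}_{mb}$. Therefore, for $t<\lambda$ and $m$ large,
\begin{equation}\label{eq:concave}
(1-\epsilon)M_m^t+\epsilon M_m^0\leqslant M_{mb}^{(1-\epsilon)t}.
\end{equation}
We attach to the filtered series the number $\tau=\tau(E^0_\bu)$ and the integrals
\[
\beta(D)=d\int_0^\lambda\langle(E^t_\bu)^{d-1}\rangle\cdot D\;\dd t,\qquad
I_j=(j+1)\int_0^\lambda\langle(E^t_\bu)^j\rangle\cdot\Theta^{d-j}\,\dd t,
\]
where $0\leqslant j\leqslant d$. The integrands are bounded and monotone when $D$ is nef, so all these integrals exist. We have $I_{d-1}=\beta(\Theta)$ and $I_d=(d+1)\int_0^\lambda\vol(E^t_\bu)\,\dd t$.

\begin{lemm}\label{lem:Ij}
For $1\leqslant j\leqslant d$ one has $I_{j-1}\leqslant\tau I_j$.
\end{lemm}

\begin{proof}
Put $f_j(t)=\langle(E^t_\bu)^j\rangle\cdot\Theta^{d-j}$ and let $\tau'>\tau$ be rational. For $m$ sufficiently divisible, \eqref{eq:concave} gives $(1-\epsilon)M^t_m+(\epsilon/\tau')\Theta\preceq M_{mb}^{(1-\epsilon)t}$. Hence
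\[
f_j((1-\epsilon)t)\geqslant(1-\epsilon)^jf_j(t)+j(1-\epsilon)^{j-1}\frac{\epsilon}{\tau'}f_{j-1}(t).
\]
Integrating over $[0,\lambda)$, we obtain
\[
\Big(\frac1{1-\epsilon}-(1-\epsilon)^j\Big)\frac{I_j}{j+1}\geqslant(1-\epsilon)^{j-1}\frac{\epsilon}{\tau'}\,I_{j-1}.
\]
Divide by $\epsilon$, then let $\epsilon\to0$ and $\tau'\to\tau$.
\end{proof}

\section{Jacobian divisors and Frobenius}\label{sec:frob}

In this section $k$ is algebraically closed of characteristic $p>2$.

\begin{defi}
A \emph{frame} is a family $x=(x_1,\dots,x_d)$ of quotients $x_i=u_i/v_i$, with given $u_i,v_i\in H^0(X,B)$, such that $\dd x:=\dd x_1\wedge\dots\wedge\dd x_d\neq0$. We put
\[
H_x=\sum_i\dv(v_i),\qquad R_x=\dv(\dd x)+2H_x.
\]
\end{defi}

The \emph{Jacobian divisor} $R_x$ is the zero divisor of $J=\bigwedge_i(v_i\,\dd u_i-u_i\,\dd v_i)$, so it is effective. We have $H_x\sim dB$, $R_x\sim R$ and $R_x-H_x\sim N$.

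\begin{lemm}\label{lem:frame}
Let $S$ be a finite set of closed points of $X$. There is a frame $x$ such that $R_x$ is reduced, $R_x$ and $H_x$ have no common component, and $R_x+H_x$ does not meet $S$.
\end{lemm}

\begin{proof}
Let $T=H^0(X,B)^{2d}$ be the affine space of families $(u_i,v_i)$. Fix a closed point $\xi$, local coordinates $z$ centred at $\xi$, and a trivialization of $B$ near $\xi$. Since $B=2B_0$, the linear map from $T$ to the space of families of $2$-jets at $\xi$ is surjective. In particular, the condition $J(\xi)\prod_iv_i(\xi)\neq0$ defines a non-empty open subset of $T$.

Let $T_\xi\subset T$ be the closed set where $J(\xi)=0$ and, in addition, $\dd J(\xi)=0$ or $\prod_iv_i(\xi)=0$. We claim that it has codimension at least $2$. The polynomial $J(\xi)=\det(v_i\partial_ju_i-u_i\partial_jv_i)(\xi)$ is not divisible by the linear form $v_i(\xi)$, so the set $J(\xi)=v_i(\xi)=0$ has codimension $2$. Where $\prod_iv_i(\xi)\ne0$, we may use the $2$-jets of the $v_i$ and of the $x_i$ as coordinates on the space of jets. There, $J(\xi)=0$ is the irreducible hypersurface $\det(\partial_jx_i)(\xi)=0$. The example $x=(z_1^2,z_2,\dots,z_d)$ shows that $\dd J(\xi)$ does not vanish identically on it. This proves the claim.

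The incidence set $\{(\theta,\xi)\in T\times X:\theta\in T_\xi\}$ thus has dimension at most $\dim T+d-2$. Its fibre over a general point of $T$ has codimension at least $2$ in $X$. A general point of $T$ therefore gives the required frame.
\end{proof}

Let $q$ be a power of $p$ and $\mathcal I=\{0,\dots,q-1\}^d$. A frame $x$ is a $p$-basis of $k(X)$, so $(x^a)_{a\in\mathcal I}$ is a basis of $k(X)$ over $k(X)^q$. Given two frames $x$ and $y$, we define $c_{ab}\in k(X)$ by
\begin{equation}\label{eq:cab}
x^a=\sum_{b\in\mathcal I}c_{ab}^q\,y^b\qquad(a\in\mathcal I).
\end{equation}
Exchanging $x$ and $y$ replaces the matrix $(c_{ab})$ by its inverse.

\begin{lemm}\label{lem:cab}
With this notation,
\begin{enumerate}[\rm(a)]
\item $c_{ab}\in H^0(X,H_x+R_y)$ for all $a,b\in\mathcal I$;
\item $\det(c_{ab})=(\dd x/\dd y)^{q^{d-1}(q-1)/2}$.
\end{enumerate}
\end{lemm}

\begin{proof}
(a) Let $\mathcal C$ be the iterate of the Cartier operator on rational $d$-forms which corresponds to $q$ (see \cite[\S1.3]{BK}). It is additive, it preserves regularity on open sets, and $\mathcal C(g^q\omega)=g\,\mathcal C(\omega)$. Put $w=(q-1,\dots,q-1)$. Then $\mathcal C(y^w\dd y)=\dd y$, and $\mathcal C(y^c\dd y)=0$ for every other $c\in\{0,\dots,2q-2\}^d$. Thus \eqref{eq:cab} gives
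\[
c_{ab}\,\dd y=\mathcal C(x^ay^{w-b}\,\dd y).
\]
The poles of $x^ay^{w-b}\dd y$ are bounded by $(q-1)H_x+(q+1)H_y\leqslant q(H_x+2H_y)$. So the poles of $c_{ab}\,\dd y$ are bounded by $H_x+2H_y$. As $\dv(\dd y)=R_y-2H_y$, the assertion follows.

(b) Consider $\Lambda=k(X)\otimes_{k(X)^q}k(X)$ as a $k(X)$-algebra through the left factor. The matrix $(c_{ab}^q)$ expresses the basis $(1\otimes x^a)$ in terms of the basis $(1\otimes y^b)$. Put $\xi_i=1\otimes x_i-x_i\otimes1$ and $\zeta_i=1\otimes y_i-y_i\otimes1$. The bases $(\xi^a)$ and $(\zeta^b)$ are obtained from the previous two by unipotent triangular matrices. Hence $\det(c_{ab})^q$ is the determinant of $(\xi^a)$ with respect to $(\zeta^b)$.

The algebra $\Lambda$ is local, its maximal ideal $\mathfrak m$ is generated by the $\xi_i$ and also by the $\zeta_i$, and both bases are adapted to the $\mathfrak m$-adic filtration. The associated graded algebra is $\mathrm{Sym}(\Omega)/(\omega^q:\omega\in\Omega)$, where $\Omega=\Omega^1_{k(X)/k}$, and the classes of $\xi_i$ and $\zeta_i$ are $\dd x_i$ and $\dd y_i$. The determinant of the action of $\mathrm{GL}(\Omega)$ on this algebra is an algebraic character, so it is a power $\det^\nu$. Evaluating on homotheties gives $d\nu=\sum_{a\in\mathcal I}|a|=dq^d(q-1)/2$. Thus $\det(c_{ab})^q=(\dd x/\dd y)^{q^d(q-1)/2}$, and we take $q$-th roots.
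\end{proof}

\begin{coro}\label{cor:rank}
Let $Z$ be a prime divisor of multiplicity one in $R_x$ which is not a component of $H_x+H_y+R_y$. Then the $c_{ab}$ are regular at the generic point of $Z$, and the matrix $(c_{ab}|_Z)$ has rank $(q^d+q^{d-1})/2$ over $k(Z)$.
\end{coro}

\begin{proof}
By Lemma \ref{lem:cab}(a), the matrix $(c_{ab})$ has entries in the discrete valuation ring $\mathcal O_{X,Z}$, and its inverse has at most simple poles along $Z$. Its elementary divisors therefore have valuation $0$ or $1$. The function $\dd x/\dd y$ has valuation $1$. By Lemma \ref{lem:cab}(b), exactly $q^{d-1}(q-1)/2$ of the $q^d$ elementary divisors have valuation $1$.
\end{proof}

\section{Estimates for the geometric Hilbert--Samuel function}\label{sec:geom}

In this section $k$ is a perfect field of characteristic $\neq2$, possibly zero. All our results rest on the following inequality.

\begin{prop}\label{prop:key}
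Let $V$ be a linear system and $M$ a semiample divisor over $X$ with $M_V\preceq M$. Let $\gamma$ be either $0$ or $P^{d-1}\cdot N$, where $P$ is a semiample divisor over $X$ such that $P+N\preceq M$. Then
\begin{equation}\label{eq:key}
\dim_kV\leqslant\frac{M^d}{d!}-\frac{\gamma}{(d-1)!}+\frac{(M+\Theta)^{d-1}\cdot R}{2\,(d-1)!}.
\end{equation}
\end{prop}

The space $V=k$ always satisfies the hypothesis. So the right-hand side is positive, and we may also use \eqref{eq:key} when $V=0$.

\begin{proof}
By Remark \ref{rem:base} we may assume that $k$ is algebraically closed. Let $\pi:Y\to X$ be a model carrying $M_V$, $M$ and $P$.

\emph{Step 1: reduction to positive characteristic.} Suppose that $k$ has characteristic zero. The hypotheses are expressed by finitely many data: the embedding of $X$ by $B_0$, the morphism $\pi$, a basis of $V$ viewed as sections generating $\mathcal O_Y(M_V)$, sections generating multiples of $M$ and $P$, and non-zero sections of multiples of $M-M_V$ and $M-P-N$. Spread these out over a finitely generated $\mathbb Z[1/2]$-subalgebra of $k$. After a localization, the families are flat and each geometric fibre satisfies the same hypotheses. That is, $X$ remains smooth and connected, $Y$ remains a model, the basis remains independent, and the sections remain generating or non-zero. Intersection numbers are constant in flat families. It is thus enough to prove \eqref{eq:key} on a geometric fibre over a closed point. We assume from now on that $k$ has characteristic $p>2$.

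\emph{Step 2: choice of two frames.} Let $\Sigma\subsetneq X$ be a closed set which contains the image of the support of $M_V$ and outside which $\pi$ is an isomorphism. Choose a point in the image of each prime divisor of $Y$ contained in $\pi^{-1}(\Sigma)$, and apply Lemma \ref{lem:frame} to this finite set. We get a frame $x$ such that
\[
\pi^*R_x=\sum_Z\widetilde Z,
\]
where $Z$ runs over the components of $R_x$ and $\widetilde Z$ is the strict transform of $Z$. No $\widetilde Z$ lies in the support of $M_V$ or of $\pi^*H_x$. By the same lemma there is a frame $y$ such that no $Z$ is a component of $H_y+R_y$. Replacing $M$ and then $P$ by $\Q$-linearly equivalent divisors, we may assume that
\begin{equation}\label{eq:norm}
M_V\leqslant M,\qquad P+R_x-H_x\leqslant M.
\end{equation}

\emph{Step 3: vanishing along the Jacobian divisor.} Let $q$ be a power of $p$. For $g=(g_a)\in V^{\mathcal I}$, put $\ell_b(g)=\sum_ag_ac_{ab}$ and
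\begin{equation}\label{eq:Phi}
\Phi(g)=\sum_{a\in\mathcal I}g_a^q\,x^a=\sum_{b\in\mathcal I}\ell_b(g)^q\,y^b.
\end{equation}
The map $\Phi$ is injective and semilinear for an automorphism of $k$, so it preserves the dimensions of subspaces. Let $U\subset V^{\mathcal I}$ be the subspace defined by the conditions $\ell_b(g)|_Z=0$ for all $b$ and all $Z$. By Corollary \ref{cor:rank}, for each $Z$ it suffices to impose these conditions for $\rho=(q^d+q^{d-1})/2$ values of $b$, the others being $k(Z)$-linear combinations of them.

Put $D=M_V+H_x+R_y$. This Cartier divisor is nef, and its support does not contain $\widetilde Z$. By Lemma \ref{lem:cab}(a), each $\ell_b(g)|_Z$ lies in the restriction $W_Z\subset k(Z)$ of $H^0(Y,D)$. The mobile part of $W_Z$ is at most the restriction of $D$. Apply Lemma \ref{lem:rough} on each $Z$, and use that $D+iB\preceq M+\Theta$ for $i\leqslant d$. This gives
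\[
\sum_Z\dim W_Z\leqslant\frac1{(d-1)!}\,R\cdot\prod_{i=1}^{d-1}(D+iB)\leqslant\frac{(M+\Theta)^{d-1}\cdot R}{(d-1)!}.
\]
Consequently
\begin{equation}\label{eq:lower}
\dim U\geqslant q^d\dim V-\rho\,\frac{(M+\Theta)^{d-1}\cdot R}{(d-1)!}.
\end{equation}

\emph{Step 4: an upper bound for $\dim U$.} We show that
\begin{equation}\label{eq:upper}
\dim U\leqslant\frac{q^d}{d!}\,(M^d-d\gamma)+O(q^{d-1}),
\end{equation}
with an implied constant independent of $q$. If $P$ is given, then $M^d\geqslant(P+N)^d\geqslant d\gamma$. So $M^d\geqslant d\gamma$ in all cases, and we may assume that $U\neq0$.

Let $g\in U$ be non-zero. The first expression in \eqref{eq:Phi} shows that $\dv\Phi(g)+qM_V+qH_x$ is effective on $Y$. The second shows that $\Phi(g)$ vanishes to order at least $q$ along each $Z$. By Step 2, this effective divisor is therefore at least $q\pi^*R_x$. Thus the nef divisor $Q=M_{\Phi(U)}/q$ satisfies
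\[
Q+R_x-H_x\leqslant M_V\leqslant M.
\]
In particular $Q\preceq M$, so Lemma \ref{lem:rough} gives $\dim U\leqslant q^dQ^d/d!+O(q^{d-1})$. If $\gamma=0$, this proves \eqref{eq:upper}.

Otherwise, choose $m\geqslant1$ and a linear system $W$ with $mP=M_W$. Let $Q'$ be the mobile part of $\Phi(U)^m+W^q$, divided by $mq$. It is nef, and $Q\leqslant Q'$ and $P\leqslant Q'$. By \eqref{eq:norm} we also have $Q'+R_x-H_x\leqslant M$. Hence
\[
M^d\geqslant(Q'+N)^d\geqslant Q'^{\,d}+d\,Q'^{\,d-1}\cdot N\geqslant Q^d+d\gamma,
\]
which proves \eqref{eq:upper}.

Finally, compare \eqref{eq:lower} with \eqref{eq:upper}, divide by $q^d$ and let $q\to\infty$. Since $\rho/q^d\to1/2$, we obtain \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geom}]
Let $\epsilon>\tau$ be rational and let $M=M_m$ with $m$ sufficiently divisible, so that $\Theta\preceq\epsilon M$. If $\epsilon<1$, apply Proposition \ref{prop:key} to $V_1$ with $P=(1-\epsilon)M$. Otherwise apply it with $\gamma=0$. In both cases $\gamma\geqslant(1-d\epsilon)M^{d-1}\cdot N$. Moreover $(M+\Theta)^{d-1}\cdot R\leqslant(1+\epsilon)^dM^{d-1}\cdot R$. Using \eqref{eq:NR} and $d\epsilon\leqslant(1+\epsilon)^d-1$, we get
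\begin{align*}
\dim V_1&\leqslant\frac{M^d}{d!}+\frac{M^{d-1}\cdot\big(R-2N+2d\epsilon N+((1+\epsilon)^d-1)R\big)}{2\,(d-1)!}\\
&\leqslant\frac{M^d}{d!}-\frac{M^{d-1}\cdot(K_X-\delta(\epsilon)\Theta)}{2\,(d-1)!}.
\end{align*}
Pass to the limit in $m$ using Proposition \ref{prop:fujita}, and let $\epsilon\to\tau$.
\end{proof}

For a filtered series, $\tau(E^t_\bu)$ may tend to infinity as $t\to\lambda$, so we do not integrate Theorem \ref{thm:geom} directly. Instead we take the divisor $P$ from a later step of the filtration.

\begin{theo}\label{thm:filtered}
Let $E_\bu$ be a filtered series. With the notation of \S\ref{sec:series}, one has
\[
\int_0^{+\infty}\dim_k\mathcal F^tE_1\,\dd t\leqslant\frac{I_d}{(d+1)!}-\frac{\beta(K_X-\delta(\tau)\Theta)}{2\,d!}.
\]
\end{theo}

\begin{proof}
The integrand vanishes for $t>\lambda$. Let $\epsilon=a/b>\tau$ be rational and let $0\leqslant t<\lambda$. Apply Proposition \ref{prop:key} to $V=E_1^t$ and $M=M^t_{mb}$, with $m$ sufficiently divisible. If $t<(1-\epsilon)\lambda$, we take $P=(1-\epsilon)M_m^{t/(1-\epsilon)}$. This is allowed by \eqref{eq:concave}, because $N\preceq\Theta\preceq\epsilon M^0_m$. Otherwise we take $\gamma=0$. In the limit over $m$ we obtain
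\begin{equation}\label{eq:slice}
\begin{split}
\dim E_1^t\leqslant{}&\frac{\vol(E^t_\bu)}{d!}-\frac{\gamma(t)}{(d-1)!}\\
&+\frac1{2\,(d-1)!}\sum_{j=0}^{d-1}\binom{d-1}j\langle(E^t_\bu)^j\rangle\cdot\Theta^{d-1-j}\cdot R,
\end{split}
\end{equation}
where $\gamma(t)=(1-\epsilon)^{d-1}\langle(E_\bu^{t/(1-\epsilon)})^{d-1}\rangle\cdot N$ for $t<(1-\epsilon)\lambda$, and $\gamma(t)=0$ otherwise.

We integrate \eqref{eq:slice} over $[0,\lambda)$. The first term gives $I_d/(d+1)!$. For the second, a change of variable gives
\[
d\int_0^\lambda\gamma(t)\,\dd t=\max(1-\epsilon,0)^d\,\beta(N)\geqslant\beta(N)-d\epsilon\,\beta(\Theta).
\]
In the last term, the summand $j=d-1$ gives $\beta(R)/(2\,d!)$. By $R\preceq\Theta$ and Lemma \ref{lem:Ij}, the other summands give at most
\[
\frac1{2\,d!}\sum_{j=0}^{d-2}\binom d{j+1}I_j\leqslant\frac{I_{d-1}}{2\,d!}\sum_{j=0}^{d-2}\binom d{j+1}\tau^{d-1-j}\leqslant\big((1+\epsilon)^d-1\big)\frac{\beta(\Theta)}{2\,d!}.
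\]
Since $R-2N=-K_X$ and $2d\epsilon+(1+\epsilon)^d-1\leqslant\delta(\epsilon)$, the theorem follows on letting $\epsilon\to\tau$.
\end{proof}

\section{Upper bounds for the arithmetic Hilbert--Samuel function}\label{sec:arith}

We first recall two results from the geometry of numbers. Let $\overline{\mathcal E}$ be a lattice of rank $r\geqslant1$ in a normed real vector space. Write its successive minima as $\mathrm e^{-\lambda_1}\leqslant\dots\leqslant\mathrm e^{-\lambda_r}$, and let $\hh(\overline{\mathcal E})$ be the logarithm of the number of its points of norm at most $1$. By \cite{GS},
\begin{equation}\label{eq:GS}
\hh(\overline{\mathcal E})=\sum_i\max(\lambda_i,0)+O(r\ln(2r)),
\end{equation}
with an absolute implied constant. If exactly $j\geqslant1$ of the $\lambda_i$ are non-negative, Tointon's theorem \cite[Theorem 1.2]{Toi} bounds the number of points of norm at most $1$ by $(2+\mathrm e^{-\lambda_j})^j\,\mathrm e^{\lambda_1+\dots+\lambda_j}$. If there are none, the origin is the only such point. Hence
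\begin{equation}\label{eq:Toi}
\hh(\overline{\mathcal E})\leqslant\sum_i\max(\lambda_i,0)+r\ln3.
\end{equation}

Now let $k=\Q$, and let $X$, $\mathscr X$ and $\Lb$ be as in Theorem \ref{thm:main}. A non-zero rational section of $\mathscr L$ identifies $E_m=H^0(\mathscr X_\Q,\mathscr L_\Q^{\otimes m})$ with a subspace of $\Q(X)$. In this way $E_\bu$ becomes a graded linear series, on a model of $X$ which dominates $\mathscr X_\Q$. Following \cite{Chen}, we filter it by the minima:
\[
\mathcal F^tE_m=\mathrm{Vect}_\Q\{s\in H^0(\mathscr X,\mathscr L^{\otimes m}):\|s\|_{\sup}\leqslant\mathrm e^{-t}\}.
\]
Conditions (a) and (b) of Definition \ref{def:filtered} are clear, and $\lambda<+\infty$ by \cite[Lemma 2.6]{BC}. For every $n\geqslant1$,
\begin{equation}\label{eq:sum}
\sum_i\max(\lambda_i(\Lb^{\otimes n}),0)=n\int_0^{+\infty}\dim E_n^t\,\dd t.
\end{equation}
Since $\hvol(\Lb)>0$, the formulas \eqref{eq:GS} and \eqref{eq:sum} show that $\lambda>0$ and that $\mathscr L_\Q$ is big. Thus $E_\bu$ is a filtered series. We denote its invariants $\beta$ and $\tau$ by $\beta_{\Lb}$ and $\tau(\Lb)$; they do not depend on the rational section. The same two formulas, Proposition \ref{prop:fujita} and dominated convergence give the identity of \cite{ChenF,BC}:
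\begin{equation}\label{eq:vol}
\hvol(\Lb)=(d+1)\int_0^\lambda\vol(E^t_\bu)\,\dd t=I_d.
\end{equation}

\begin{proof}[Proof of Theorems \ref{thm:minima} and \ref{thm:main}]
Theorem \ref{thm:minima} follows from Theorem \ref{thm:filtered}, \eqref{eq:sum} and \eqref{eq:vol}. Together with \eqref{eq:Toi} it gives Theorem \ref{thm:main}(a).

The first assertion of (b) is Lemma \ref{lem:Ij} for $j=d$. If $s$ is a non-zero effective section of $\Lb^\vee\otimes\Lb'$, then multiplication by $s^m$ embeds $E^0_m$ in the corresponding space $E'^{\,0}_m$ for $\Lb'$. So $M^0_m\preceq M'^{\,0}_m$, and $\tau(\Lb')\leqslant\tau(\Lb)$.

When $\Lb$ is replaced by $\Lb^{\otimes n}$, the number $\lambda$ becomes $n\lambda$ and the divisor $M_m^t$ becomes $nM_{nm}^{t/n}$. This gives (c).
\end{proof}

For $c\in\mathbb R$, let $\Lb(c)$ be the hermitian line bundle obtained by multiplying the metric of $\Lb$ by $\mathrm e^{-c}$. Its series of index $t$ is $E^{t-c}_\bu$.

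\begin{proof}[Proof of Corollary \ref{cor:main}]
(a) We have $\beta_{\Lb}(K_X)\geqslant0$ and $\beta_{\Lb}(\Theta)\leqslant\tau\,\hvol(\Lb)$. Insert these inequalities in Theorem \ref{thm:main}(a).

(b) The divisor $(1-\eta)\Theta=(K_X-\eta\Theta)+4dB$ is big, so $\eta<1$. If $\tau\leqslant\eta/(4d)$, then
\[
\delta(\tau)\leqslant3(\mathrm e^{\eta/4}-1)\leqslant\tfrac34\,\mathrm e^{1/4}\eta\leqslant\eta.
\]
Hence $K_X-\delta(\tau)\Theta$ is pseudo-effective and $\beta_{\Lb}(K_X-\delta(\tau)\Theta)\geqslant0$.

(c) The arithmetic volume of a nef hermitian line bundle equals its self-intersection number (\cite{Mor}; see also \cite[\S1.2]{YZ2}). Thus, for $c>0$,
\[
\hvol(\Lb(c))=\widehat c_1(\Lb)^{d+1}+(d+1)\,c\,L^d>0.
\]
Compare this with \eqref{eq:vol} for $\Lb(c)$. The monotone function $t\mapsto\vol(E^t_\bu)$ equals $L^d$ for almost all $t<0$, hence for all $t<0$. Since $L$ is nef, \eqref{eq:siu} and \eqref{eq:mono} give
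\[
\tau(\Lb(c))\leqslant d\,\frac{L^{d-1}\cdot\Theta}{L^d}\leqslant\frac d\eta\cdot\frac{L^{d-1}\cdot K_X}{L^d}\leqslant\frac\eta{4d}.
\]
Apply (b) to $\Lb(c)$, use $\hh(\Lb)\leqslant\hh(\Lb(c))$, and let $c\to0$.
\end{proof}

\section{Optimality of the bounds}\label{sec:opt}

We keep $k=\Q$. For an ample divisor $L$ on $X$, let $\tau_L>0$ be the invariant $\tau$ of the complete series of $L$.

\begin{prop}\label{prop:opt}
Let $D$ be an $\mathbb R$-divisor on $X$ and $\delta_0$ a real function on $(0,+\infty)$. Suppose that, in the setting of Theorem \ref{thm:main}, the inequality
\[
\hh(\Lb)\leqslant\frac{\hvol(\Lb)}{(d+1)!}-\frac{\beta_{\Lb}(D-\delta_0(\tau)\Theta)}{2\,d!}+C(\mathscr L_\Q)
\]
holds whenever $\tau=\tau(\Lb)$ is small enough, where $C(\mathscr L_\Q)$ depends only on the generic fibre. Then, for every ample divisor $L$ on $X$ and all large $n$,
\[
h^0(X,nL)\leqslant\frac{L^d}{d!}\,n^d-\frac{L^{d-1}\cdot(D-\delta_0(\tau_L/n)\Theta)}{2\,(d-1)!}\,n^{d-1}.
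\]
\end{prop}

\begin{proof}
Fix a large $n$ and embed $X$ by $|nL|$. Let $\mathscr X$ be its closure in projective space over $\mathbb Z$, and let $\Lb$ be $\mathcal O(1)$ with the Fubini--Study metric. There is $c_0$ such that $E^t_1=H^0(X,nL)$ for $t\leqslant-c_0$ and $E^t_\bu=0$ for $t>c_0$. For $t\leqslant-c_0$ we thus have $M^t_m=nL$ for all $m$. It follows that, as $c\to+\infty$,
\begin{align*}
\tau(\Lb(c))&=\tau_L/n,&\hvol(\Lb(c))&=(d+1)\,c\,(nL)^d+O(1),\\
\hh(\Lb(c))&=c\,h^0(X,nL)+O(1),&\beta_{\Lb(c)}(D')&=d\,c\,(nL)^{d-1}\cdot D'+O(1),
\end{align*}
for any fixed $\mathbb R$-divisor $D'$. Apply the hypothesis to $\Lb(c)$, divide by $c$ and pass to the limit.
\end{proof}

\begin{rema}
By the Riemann--Roch theorem,
\[
h^0(X,nL)=\frac{L^d}{d!}\,n^d-\frac{L^{d-1}\cdot K_X}{2\,(d-1)!}\,n^{d-1}+O(n^{d-2}).
\]
If $\delta_0(\tau)\to0$ as $\tau\to0$, the proposition therefore forces $L^{d-1}\cdot D\leqslant L^{d-1}\cdot K_X$ for every ample $L$. In particular, there is no $X$ for which $K_X$ can be replaced in Theorem \ref{thm:main} by $K_X+D'$, with $D'$ effective and non-zero.

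On a K3 surface one has $h^0(X,nL)=n^2L^2/2+2$. With $D=K_X=0$, the proposition gives $\delta_0(\tau_L/n)\geqslant4/(n\,L\cdot\Theta)$. So $\delta(\tau)$ cannot be replaced by a function which is $o(\tau)$. The same example shows that Corollary \ref{cor:main}(b) becomes false if $K_X$ is only assumed to be pseudo-effective.
\end{rema}

\begin{rema}
Some positivity is needed in Corollary \ref{cor:main}(b). Let $d\geqslant2$, let $X$ be a double cover of $\mathbb P^d$ branched along a smooth hypersurface of large even degree, and let $L$ be the pull-back of a hyperplane. Then $X$ is of general type and $h^0(X,L)=d+1>L^d/d!$. As in the proof above, the inequality fails for $\Lb(c)$ when $c$ is large, for any hermitian model $\Lb$ of $L$.

An unbounded additive term is needed as well. For any $X$, choose a finite morphism $X\to\mathbb P^d_\Q$ and let $\mathscr X$ be the normalization of $\mathbb P^d_{\mathbb Z}$ in $\Q(X)$. Let $\Lb$ be the pull-back of $\mathcal O(n)$ with the metric $|s(z)|/\max_i|z_i|^n$. It is nef with self-intersection zero, and all monomials are effective sections. Thus
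\[
\hh(\Lb)\geqslant\ln\binom{n+d}d=\ln r(\mathscr L)+O(1).
\]
We do not know whether $r(\mathscr L)\ln3$ can be replaced by $O(\ln r(\mathscr L))$ in every dimension.
\end{rema}

\end{document}
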